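\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UP}{\mathcal{P}}
\newcommand{\Poset}{\mathfrak{P}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Alph}{Alph}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Partition and composition matrices with fixed columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper gives a short proof of the theorem of Claesson, Dukes and
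  Kubitzke that their map from inversion tables to partition matrices is
  a bijection. Once the columns of the matrix and the alphabet of the
  table are fixed, both objects are described by the same function, and
  the theorem comes down to one equivalence of inequalities.

  With sets in place of numbers, the same argument matches composition
  matrices with $(2+2)$-free posets. Finally, a signed double count over
  all choices of columns gives the generating function for labeled
  $(2+2)$-free posets, and the unlabeled one follows from it.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

We study partition matrices and composition matrices by holding their
columns fixed and letting each element choose its row.

\begin{example}\label{ex:A}
  The partition matrix
  $$A=\begin{bmatrix}
    \{1,2\}   & \{4\}     & \{7\} \\
    \emptyset & \{3,5\}   & \{8\} \\
    \emptyset & \emptyset & \{6\}
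  \end{bmatrix}$$
  is determined by its columns $\{1,2\}$, $\{3,4,5\}$, $\{6,7,8\}$ and
  by the list $(1,1,2,1,2,3,1,2)$ of the rows that hold $1,\dots,8$.
\end{example}

Throughout, a \emph{matrix on} a finite set $X$ is a square matrix of
subsets of $X$ in which each $x\in X$ belongs to exactly one entry. The
position of that entry is $(\row(x),\col(x))$. We identify a row or a
column with the union of its entries, and we write $[a,b]$ for the set
of integers from $a$ to $b$.

\begin{definition}[\cite{cdk}]\label{def:matrices}
  A matrix on $X$ is a \emph{composition matrix} if
  \begin{enumerate}
  \item[(i)] none of its rows or columns is empty;
  \item[(ii)] it is upper triangular, that is, $\row(x)\le\col(x)$ for
    all $x\in X$.
  \end{enumerate}
  A composition matrix on $[1,n]$ is a \emph{partition matrix} if, in
  addition,
  \begin{enumerate}
  \item[(iii)] $\col(\ell)<\col(m)$ implies $\ell<m$.
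  \end{enumerate}
  We write $\Comp(X)$ and $\Par_n$ for these two sets of matrices.
\end{definition}

An \emph{inversion table} is an integer word $(x_1,\dots,x_n)$ with
$0\le x_\ell<\ell$ for all $\ell$; these words form the set $\I_n$.
Claesson, Dukes and Kubitzke~\cite[Theorem~3]{cdk} defined maps
$\Lambda:\I_n\to\Par_n$ and $K:\Par_n\to\I_n$ and showed them to be
inverse bijections. Their proof has four parts: that each map has the
stated codomain, and that each composite is the identity. In
Section~\ref{sec:par} we prove their theorem, for the same two maps, from
the single equivalence~\eqref{eq:key}. Neither composite has to be
computed. That section can be read on its own.

In Section~\ref{sec:comp} we repeat the argument for composition matrices
and $(2+2)$-free posets. In Section~\ref{sec:count} we use it to count
these posets. The proofs of these results in~\cite{cdk} depend on the
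theory of ascent sequences and on the generating function of
Bousquet-M\'elou et al.~\cite{bcdk}. Here neither is needed, and that
generating function comes out as a corollary.

The bijections and formulas below are known; our contribution is in the
proofs. Chern and Fu~\cite{cf} restate $K$ in terms of column sizes and
refer to~\cite{cdk} for its bijectivity. The bijection of
Section~\ref{sec:comp} is that of Dukes, Jel\'\i nek and
Kubitzke~\cite{djk}. They show that it sends partition matrices to the
factorial posets of Claesson and Linusson~\cite{cl}, which gives a second
route to inversion tables, by way of posets. The shortest treatment of
their bijection known to us is due to Claesson~\cite[Section~3]{c}, who
regards a composition matrix as a pair of surjections, as we do, and
checks both directions and both composites. The idea of fixing the
alphabet also has a precedent: Claesson and Hannah~\cite{ch} encode the
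inversion tables whose letters lie in a given set by sequences of
independent choices. What we add is to fix the columns at the same time,
so that one encoding serves both sides.

\section{Partition matrices with fixed columns}\label{sec:par}

Let $n\ge1$, and let $\Alph(w)$ be the set of letters of a word $w$. We
recall the two maps of~\cite{cdk}. Suppose that $w=(x_1,\dots,x_n)\in\I_n$
has the letters $y_1<\dots<y_k$, and put $y_{k+1}=n$. Then $\Lambda(w)$ is
the $k\times k$ matrix with entries
$$\Lambda(w)_{ij}=\{\,\ell : x_\ell=y_i \text{ and } y_j<\ell\le y_{j+1}\,\}.$$
For $A\in\Par_n$, the $\ell$th letter of the word $K(A)$ is one less than
the minimum of column $\row(\ell)$ of $A$. For instance, the matrix of
Example~\ref{ex:A} has column minima $1$, $3$ and $6$, and
$K(A)=(0,0,2,0,2,5,0,2)$.

\begin{theorem}\label{thm:main}
  The maps $\Lambda$ and $K$ are mutually inverse bijections between
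  $\I_n$ and $\Par_n$.
\end{theorem}

\begin{proof}
  Fix integers $0=y_1<\dots<y_{k+1}=n$, and let $C_j=[y_j+1,y_{j+1}]$.
  Each inversion table contains $0$ and has all its letters below $n$, so
  it has alphabet $\{y_1,\dots,y_k\}$ for exactly one such choice. By (i)
  and (iii), each partition matrix has columns $C_1,\dots,C_k$ for exactly
  one such choice.

  A word of length $n$ over $\{y_1,\dots,y_k\}$ and a matrix with columns
  $C_1,\dots,C_k$ are both the same thing as a function
  $r:[1,n]\to[1,k]$, through
  $$x_\ell=y_{r(\ell)}\qquad\text{and}\qquad\row(\ell)=r(\ell).$$
  The word uses all $k$ letters if and only if the matrix has no empty
  row, since both say that $r$ is onto. The word is an inversion table if
  and only if the matrix is upper triangular, since for $\ell\in C_j$ we
  have
  \begin{equation}\label{eq:key}
    y_{r(\ell)}<\ell \iff r(\ell)\le j.
  \end{equation}
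  Thus the inversion tables with alphabet $\{y_1,\dots,y_k\}$ are paired
  with the partition matrices with columns $C_1,\dots,C_k$. From word to
  matrix this pairing is $\Lambda$, by definition, and from matrix to word
  it is $K$, because $y_i=\min C_i-1$.
\end{proof}

\subsection{Statistics}

The proof also shows what $\Lambda$ preserves.

\begin{proposition}\label{prop:stats}
  Let $w=(x_1,\dots,x_n)\in\I_n$. In the matrix $\Lambda(w)$,
  \begin{enumerate}
  \item[(a)] the column minima are the numbers $y+1$ with $y\in\Alph(w)$;
  \item[(b)] $\row(\ell)<\row(m)$ if and only if $x_\ell<x_m$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We have $\min C_j=y_j+1$ and $x_\ell=y_{\row(\ell)}$, and the $y_i$
  increase.
\end{proof}

Three refinements from~\cite{cdk} can now be read off. By (a), the
dimension of $\Lambda(w)$ is $|\Alph(w)|$. By (b), $w$ is non-decreasing
exactly when $\ell\mapsto\row(\ell)$ is. By (a) and (b), $\ell+1$ lies
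strictly above $\ell$ in the same column exactly when $x_\ell>x_{\ell+1}$
and $\ell\notin\Alph(w)$.

\section{Composition matrices with fixed columns}\label{sec:comp}

Without condition (iii) the columns need not be intervals, so we replace
the numbers $y_i$ by sets. A \emph{flag} of length $k$ on $X$ is a chain
$$\emptyset=Y_1\subsetneq Y_2\subsetneq\dots\subsetneq Y_{k+1}=X.$$
Its \emph{blocks} are the sets $C_j=Y_{j+1}\setminus Y_j$. Passing to
blocks identifies flags with ordered set partitions of $X$.

A poset is \emph{$(2+2)$-free} if no four of its elements induce a
disjoint union of two $2$-element chains. Let $\Poset(X)$ be the set of
such posets on $X$, viewed as strict orders. Any binary relation $\prec$
on $X$ is determined by its \emph{down-sets} $D(x)=\{u:u\prec x\}$, which
may be prescribed freely. The following characterization is classical
(see Fishburn~\cite{f} and Bogart~\cite{b}); we include its proof.

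\begin{lemma}\label{lem:chain}
  A relation on $X$ belongs to $\Poset(X)$ if and only if its down-sets
  form a chain under inclusion and $x\notin D(x)$ for all $x$.
\end{lemma}

\begin{proof}
  Assume the two conditions. If $a\prec b\prec c$, then
  $b\in D(c)\setminus D(b)$, so $D(b)\subseteq D(c)$ and $a\prec c$. Hence
  $\prec$ is a strict order. If $a\prec b$ and $c\prec d$ induced a $2+2$,
  then $D(b)$ and $D(d)$ would be incomparable.

  Conversely, suppose that a poset has elements $a\in D(b)\setminus D(d)$
  and $c\in D(d)\setminus D(b)$. If $a$ or $b$ were weakly below $c$ or
  $d$, then $a\preceq d$, so $a=d$ and $c\prec b$, a contradiction. The
  same holds with the two pairs exchanged, so $a\prec b$ and $c\prec d$
  induce a $2+2$.
\end{proof}

For a matrix $A$ on $X$, let $\Phi(A)$ be the relation in which $u\prec x$
if and only if $\col(u)<\row(x)$. For example,
$$\begin{bmatrix}
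  \{3\}     & \{1\}     & \emptyset \\
  \emptyset & \emptyset & \{4\} \\
  \emptyset & \emptyset & \{2\}
\end{bmatrix}$$
gives the poset with $D(1)=D(3)=\emptyset$, $D(4)=\{3\}$ and
$D(2)=\{1,3\}$.

\begin{theorem}\label{thm:comp}
  The map $\Phi$ is a bijection from $\Comp(X)$ to $\Poset(X)$.
\end{theorem}

\begin{proof}
  Fix a flag $Y_1,\dots,Y_{k+1}$ with blocks $C_1,\dots,C_k$. Each
  composition matrix has columns $C_1,\dots,C_k$ for exactly one flag.
  Each poset in $\Poset(X)$ has $\{Y_1,\dots,Y_k\}$ as its set of
  down-sets for exactly one flag: the down-sets form a chain, none of them
  is $X$, and that of a minimal element is empty.

  A relation with down-sets among $Y_1,\dots,Y_k$ and a matrix with
  columns $C_1,\dots,C_k$ are both the same thing as a function
  $r:X\to[1,k]$, through $D(x)=Y_{r(x)}$ and $\row(x)=r(x)$. All of
  $Y_1,\dots,Y_k$ occur as down-sets if and only if no row is empty. For
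  $x\in C_j$ we have
  \begin{equation}\label{eq:key2}
    x\notin Y_{r(x)} \iff r(x)\le j,
  \end{equation}
  so, by Lemma~\ref{lem:chain}, the relation is in $\Poset(X)$ if and only
  if the matrix is upper triangular. This pairing is $\Phi$, because $Y_i$
  is the union of the first $i-1$ columns.
\end{proof}

Theorem~\ref{thm:main} corresponds to the flags with $Y_i=[1,y_i]$. For
these $D(\ell)=[1,x_\ell]$, and \eqref{eq:key2} becomes \eqref{eq:key}.

\section{The number of $(2+2)$-free posets}\label{sec:count}

Let $p_n=|\Poset([1,n])|$. To find $p_n$ we use~\eqref{eq:key2} again, but
no longer ask that $r$ be onto.

\begin{theorem}[\cite{cdk}]\label{thm:egf}
  We have
  $$L(t):=\sum_{n\ge0}p_n\frac{t^n}{n!}
  =\sum_{k\ge0}\,\prod_{j=1}^k\bigl(1-e^{-jt}\bigr).$$
\end{theorem}

\begin{proof}
  Consider the pairs $(P,F)$ in which $P\in\Poset([1,n])$ and $F$ is a
  flag containing every down-set of $P$. If $F$ has blocks
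  $C_1,\dots,C_k$, give the pair the sign
  $(-1)^{n-k}=\prod_j(-1)^{|C_j|-1}$. We sum the signs in two ways.

  Fix $F$. By Lemma~\ref{lem:chain} and~\eqref{eq:key2}, we obtain each
  $P$ once by letting every $x\in C_j$ choose $r(x)\in[1,j]$. So the $j$th
  block contributes the exponential generating function
  $$\sum_{m\ge1}(-1)^{m-1}j^m\frac{t^m}{m!}=1-e^{-jt},$$
  and the signed count of all pairs is given by the right-hand side.

  Fix $P$. We obtain each $F$ once by choosing an ordered set partition of
  every column of $\Phi^{-1}(P)$. If a column has $m$ elements and is cut
  into $b$ blocks, it contributes $(-1)^{m-b}$ to the sign. Summed over
  all ways to cut the column, this is the coefficient of $t^m/m!$ in
  $$\sum_{b\ge0}(1-e^{-t})^b=e^t,$$
  which is $1$. So each $P$ is counted exactly once.
\end{proof}

For instance, when $n=3$ the flags of lengths $1$, $2$ and $3$ contribute
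$1$, $-(3\cdot2+3\cdot4)$ and $6\cdot6$, and these add up to $p_3=19$.

Cancellation has been used for this series before. Claesson and
Hannah~\cite{ch} group signed ballot matrices by their poset, as we group
flags, and then cancel with a two-stage involution; for the unlabeled
series see Levande~\cite{l}. Claesson~\cite{c} sieves out empty columns
and regroups the result by integer compositions. His argument proves a
stronger identity, of virtual species, which we do not claim.

It remains to treat the set $\UP_n$ of unlabeled $(2+2)$-free posets with
$n$ elements. Let $\M_n$ be the set of upper triangular matrices of
non-negative integers with sum $n$ and with no zero row or column. Two
composition matrices on $[1,n]$ differ by a relabeling exactly when
corresponding entries have equal sizes. Since $\Phi$ commutes with
relabeling, it induces a bijection $\M_n\to\UP_n$, as noted in~\cite{djk}.
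Let $\Cyc(\pi)$ be the set of cycles of a permutation $\pi\in\sym_n$.

\begin{proposition}[\cite{cdk}]\label{prop:cycles}
  There is a bijection from $\bigcup_{\pi\in\sym_n}\Poset(\Cyc(\pi))$ to
  $\UP_n\times\sym_n$.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:comp}, a member of the union is a composition matrix
  whose entries are sets of cycles. As in~\cite{cdk}, we turn sets of
  cycles into words by the fundamental transformation. That is, in each
  entry we start every cycle with its least element and concatenate the
  cycles in decreasing order of those elements; cutting before each
  left-to-right minimum undoes this. We get an arbitrary upper triangular
  matrix of words, with no empty row or column, in which each of
  $1,\dots,n$ occurs once. Such a matrix amounts to its matrix of word
  lengths, which lies in $\M_n$, together with the permutation obtained by
  reading its words row by row.
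\end{proof}

Cycles have the exponential generating function $\log(1/(1-t))$, so
Proposition~\ref{prop:cycles} gives
$\sum_n|\UP_n|\,t^n=L(\log(1/(1-t)))$. Theorem~\ref{thm:egf} now yields
the formula of Bousquet-M\'elou et al.~\cite{bcdk}.

\begin{corollary}
  We have
  $$\sum_{n\ge0}|\UP_n|\,t^n
  =\sum_{k\ge0}\,\prod_{j=1}^k\bigl(1-(1-t)^j\bigr).$$
\end{corollary}

Both series were studied earlier by Zagier~\cite{z}, in connection with
chord diagrams.

\end{document}
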